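# A Three-Line Proof of the One-Bit Gap for Uplink Cloud Radio Access Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers the uplink of a cloud radio access network in which $L$ base-stations (BSs) share a backhaul of total capacity $C$. Zhou and Yu proved that Wyner-Ziv compression with successive decoding, and with quantization noise proportional to the background noise, comes within one bit per BS of the sum capacity. We give a three-line proof with no case distinction. When the backhaul is fully used, the achieved sum rate $R$ satisfies $2^{-R/L}<2^{-C_\infty/L}+2^{-C/L}$, where $C_\infty$ is the sum capacity with unlimited backhaul. This inequality says only that background and quantization noise powers add, and the lost bit comes from having two terms on the right. The same inequality gives the companion theorem for single-user compression, with a smaller constant.

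## I. Introduction

In a cloud radio access network (C-RAN), the BSs forward descriptions of their received signals to a central processor (CP), which decodes all the users. Two quantities limit the uplink sum rate: the capacity of the wireless hop and the capacity of the backhaul. A basic question is how close a simple relaying scheme can come to the smaller of the two.

This paper deals with the answer given by Zhou and Yu [1] under a sum backhaul constraint. In their virtual multiple-access channel (VMAC) schemes, each BS quantizes its signal using Wyner-Ziv coding (VMAC-WZ) or single-user compression (VMAC-SU). The CP recovers the quantization codewords and only then the messages. Their main result [1, Theorem 2] is that VMAC-WZ, with quantization noise levels $q_i=\alpha\sigma_i^2$ for a suitable $\alpha$, loses less than one bit per BS on every channel. The objective here is a simpler proof of this result.

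### A. Related Work

Compress-and-forward with decentralized receivers is studied in [2]. The closest work to the present paper is [1], from which we take the model, the schemes and the cut-set bound. The proof in [1, Appendix A] compares $C$ with a channel-dependent threshold. Above the threshold it sets $\alpha=1$ and compares the rate with the wireless cut. Below it, the proof saturates the backhaul, deduces $\alpha>1$ by monotonicity, and compares the rate with the backhaul cut. Both cases are then repeated for VMAC-SU, with the help of a determinant bound of Ostrowski.

Later constant-gap results pass through joint decoding. In [3], successive decoding is shown by submodular optimization to match the sum rate of joint decoding. In [4], the gap for joint decoding is improved when BSs are at least twice as numerous as users, and the total backhaul requirement is derived from the polymatroid intersection theorem. These works also cover individual link constraints, which are not considered here.

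Two known facts motivate our argument. For one user and one BS, the compress-and-forward rate has a closed form (see, e.g., [5]), which can be written as $2^{-R}=2^{-C_\infty}+2^{-C}-2^{-C_\infty-C}$. Also, Shannon's entropy powers add exactly for independent Gaussian vectors with proportional covariances. Neither fact is needed as a lemma.

### B. Main Contributions

This paper replaces the case analysis of [1] by one inequality, valid for every $\alpha$, which treats both cuts at once. The parameter $\alpha$ is always chosen to saturate the backhaul, as in [1, Algorithm 2], and its size never has to be examined. The inequality gives [1, Theorem 2] in full, together with a gap that decays exponentially as the two cuts move apart. It also gives [1, Theorem 3] without a second case analysis and without Ostrowski's bound.

No result of [1] is assumed. For completeness, the standard achievability statement for the two schemes is also proved, in the Appendix, by the method of [6], [7]. No novelty is claimed for that part.

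### C. Paper Organization and Notation

Section II describes the model and the schemes. Section III proves the main theorem, Section IV treats single-user compression, and Section V concludes.

Logarithms are to base 2. For a matrix, $|\cdot|$ is the determinant and $\mathrm{diag}(\cdot)$ is the diagonal part. We use the fact that $A\succeq B\succ0$ implies $|A|\ge|B|$, with strict inequality if $A\succ B$.

## II. Preliminaries

### A. System Model

There are $L$ users with independent messages and $L$ BSs, each with one antenna. The BSs receive

$$\mathbf Y=\mathbf H\mathbf X+\mathbf Z,\qquad \mathbf Z\sim\mathcal{CN}(0,N),\qquad N=\mathrm{diag}(\sigma_i^2)\succ0 .$$

The matrix $\mathbf H$ is fixed and known, and user $j$ has power constraint $P_j$. BS $i$ has a noiseless link of rate $C_i$ to the CP. These rates may be chosen freely subject to $\sum_iC_i\le C$. We assume $C>0$, since otherwise the capacity is zero. Put

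$$K_X=\mathrm{diag}(P_j),\qquad K=\mathbf HK_X\mathbf H^H+N,\qquad C_\infty=\log\frac{|K|}{|N|}.$$

The sum capacity $C_{\rm sum}$, taken over all coding schemes, obeys the cut-set bound

$$C_{\rm sum}\le\min\{C,\,C_\infty\}.\tag{1}$$

Indeed, by Fano's inequality it suffices to bound the information that the backhaul bits carry about the messages over $n$ channel uses. This is at most $nC$, and it is also at most $I(\mathbf X^n;\mathbf Y^n)\le nC_\infty$. The last step holds because independent inputs have a diagonal covariance with time average at most $K_X$, Gaussians maximize entropy, and $\log|\cdot|$ is concave and increasing.

### B. The VMAC-WZ and VMAC-SU Schemes

Both schemes use inputs $\mathbf X\sim\mathcal{CN}(0,K_X)$ and the test channel $\hat{\mathbf Y}=\mathbf Y+\mathbf Q$. Here $\mathbf Q\sim\mathcal{CN}(0,\alpha N)$ is independent of $(\mathbf X,\mathbf Z)$, so that $q_i=\alpha\sigma_i^2$. The covariance of $\hat{\mathbf Y}$ is $\Omega=K+\alpha N$. Define

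$$R(\alpha)=I(\mathbf X;\hat{\mathbf Y})=\log\frac{|\Omega|}{|(1+\alpha)N|},\tag{2}$$

$$C_{WZ}(\alpha)=I(\mathbf Y;\hat{\mathbf Y})=\log\frac{|\Omega|}{|\alpha N|},\tag{3}$$

$$C_{SU}(\alpha)=\sum_iI(Y_i;\hat Y_i)=\log\frac{|\mathrm{diag}(\Omega)|}{|\alpha N|}.\tag{4}$$

**Proposition 1.** *For every $\alpha>0$, all sum rates below $R(\alpha)$ are achievable by VMAC-WZ with sum backhaul $C_{WZ}(\alpha)$, and by VMAC-SU with sum backhaul $C_{SU}(\alpha)$.*

*Proof:* See the Appendix. ∎

Each of (3) and (4) has the form $\sum_i\log(1+\lambda_i/\alpha)$, where the $\lambda_i>0$ are the eigenvalues or the diagonal entries of $N^{-1}K$, respectively. Each therefore takes every value $C>0$ at exactly one $\alpha$.

## III. Constant-Gap Result for VMAC-WZ

### A. Sum Capacity to Within One Bit per BS

**Theorem 1.** *For every $\alpha>0$,*

$$2^{-R(\alpha)/L}<2^{-C_\infty/L}+2^{-C_{WZ}(\alpha)/L}.\tag{5}$$

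*In particular, for the $\alpha$ with $C_{WZ}(\alpha)=C$, the VMAC-WZ sum rate satisfies $R(\alpha)>C_{\rm sum}-L$.*

*Proof:* Let $d=(|N|/|\Omega|)^{1/L}$. By (2), (3) and $\Omega\succ K$,

$$2^{-R(\alpha)/L}=d+\alpha d,\qquad d<2^{-C_\infty/L},\qquad \alpha d=2^{-C_{WZ}(\alpha)/L}.$$

This is (5). If $C_{WZ}(\alpha)=C$, then by (1) the right side of (5) is at most $2\cdot2^{-C_{\rm sum}/L}$. ∎

The identity $2^{-R/L}=d+\alpha d$ splits the total noise into its two sources. The background noise accounts for the wireless cut, and the quantization noise accounts for the backhaul cut. Proportional noise levels are what make this split exact.

### B. Size of the Gap

Keeping both terms of (5) gives the sharper estimate

$$C_{\rm sum}-R(\alpha)<L\log\left(1+2^{-|C-C_\infty|/L}\right).$$

A loss near one bit per BS can thus occur only when the two cuts are nearly equal.

In that situation the constant cannot be lowered. Take $\mathbf H=N=I$, $P_j=s$ and $C=L\log(1+s)$. Decoding at each BS shows that $C_{\rm sum}=C$. The smallest feasible $\alpha$, which gives the largest rate, is $1+1/s$. The resulting gap is $L\log\frac{1+2s}{1+s}$, which tends to $L$ as $s\to\infty$.

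With any number of users and with multiple antennas, (5) holds by the same proof, with $L$ the total number of receive antennas. A remark after [1, Theorem 2] states, without proof, a gap equal to the smaller of the total numbers of transmit and receive antennas. That refinement can fail when a single $\alpha$ is used. Take one user, $\mathbf H=(1,0)^T$, $N=I$, power $s$, and $C=C_{\rm sum}=\log(1+s)$. Feasibility forces $\alpha^2>1+\alpha$, hence $\alpha>1.6$, so the gap exceeds $\log 2.6>1$ for large $s$.

## IV. Constant-Gap Result for VMAC-SU

Single-user compression needs more backhaul for the same $\alpha$. The excess is bounded under the following condition from [1].

**Definition 1.** For $\kappa>1$, the matrix $K$ is *$\kappa$-strictly diagonally dominant* if $K(i,i)\ge\kappa\sum_{j\ne i}|K(i,j)|$ for every $i$.

**Theorem 2.** *Suppose that $K$ is $\kappa$-strictly diagonally dominant. For the $\alpha$ with $C_{SU}(\alpha)=C$, the VMAC-SU sum rate satisfies*

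$$R(\alpha)>C_{\rm sum}-L\log\left(1+\frac{\kappa}{\kappa-1}\right).$$

*Proof:* The Hermitian matrix $\Omega-(1-1/\kappa)\,\mathrm{diag}(\Omega)$ has diagonal entries $\Omega(i,i)/\kappa\ge\sum_{j\ne i}|\Omega(i,j)|$. By Gershgorin's theorem it is positive semidefinite, so $|\Omega|\ge(1-1/\kappa)^L|\mathrm{diag}(\Omega)|$. By (3) and (4), this says that

$$2^{-C_{WZ}(\alpha)/L}\le\frac{\kappa}{\kappa-1}\,2^{-C/L}.$$

Substitute this into (5) and apply (1). ∎

Since $1+\frac{\kappa}{\kappa-1}<\frac{2\kappa}{\kappa-1}$, the loss per BS is strictly smaller than the $1+\log\frac{\kappa}{\kappa-1}$ bits of [1, Theorem 3].

## V. Conclusion

This paper shows that both constant-gap theorems of Zhou and Yu follow from one inequality. With proportional quantization noise, $2^{-R/L}$ is the sum of two terms, each controlled by one cut of the network. Bounding this sum by twice its larger term costs one bit per BS, and this cost is unavoidable for the scheme when the cuts are balanced.

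## Appendix: Proof of Proposition 1

Two textbook results are used.

- *Gaussian multiple-access coding* [8, Chs. 4 and 9]. For the memoryless channel $\hat{\mathbf Y}=\mathbf H\mathbf X+\mathbf Z+\mathbf Q$ with independent i.i.d. $\mathcal{CN}(0,P_j)$ codebooks, any sum rate below $I(\mathbf X;\hat{\mathbf Y})$ can be divided among the users so that the ensemble-average error probability vanishes.
- *Poisson marking and mapping* [9, Chs. 2 and 5]. Attaching i.i.d. marks to a Poisson process gives a Poisson process with the product intensity. Its image under a measurable map is Poisson with the image intensity, provided the latter is $\sigma$-finite and has no atoms.

The following form of Wyner-Ziv coding uses the codeword selection rule of Li and El Gamal [6]. Li and Anantharam [7] applied that rule to coding with side information, and it is applied to oblivious relaying in [10].

**Lemma 1.** *Let $(S,V)$ be jointly Gaussian, with $S$ possibly empty, and let $U=V+Q$ with $Q\sim\mathcal{CN}(0,q)$ independent of $(S,V)$ and $q>0$. Let $(S^n,V^n)$ consist of i.i.d. copies, and fix $\epsilon>0$. There is a random codebook, independent of $(S^n,V^n)$, with the following properties.*

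1. *An encoder observing $V^n$ selects a codeword $U^n$ whose conditional law given $V^n$ is exactly that of $V^n+Q^n$.*
2. *From $S^n$ and $b=\lceil n(I(V;U)-I(S;U)+3\epsilon)\rceil$ bits sent by the encoder, a decoder recovers $U^n$ with probability tending to one.*

*Proof:* Let $T_1<T_2<\cdots$ be a unit-rate Poisson process on $(0,\infty)$. Independently, draw codewords $u_1,u_2,\ldots$ from the density $p(u)$ of $n$ i.i.d. copies of $U$, and give each index an independent uniform $b$-bit label. Write

$$f(u)=\frac{p(u|V^n)}{p(u)},\qquad g(u)=\frac{p(u|S^n)}{p(u)}.$$

The encoder selects the index $k^*$ minimizing $T_k/f(u_k)$, sets $U^n=u_{k^*}$, and sends the label of $k^*$.

Given $(S^n,V^n)$, the points $(T_k/f(u_k),u_k)$ form a Poisson process with intensity $dt\,p(u|V^n)\,du$. Hence $U^n$ has density $p(u|V^n)$, which proves the first property, and $T_{k^*}/f(U^n)$ is exponential with mean one. By the law of large numbers, $\frac1n\log f(U^n)\to I(V;U)$ and $\frac1n\log g(U^n)\to I(S;U)$ in probability. So, with probability tending to one, $k^*$ belongs to the list

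$$\mathcal L=\left\{k:\ T_k\le2^{n(I(V;U)+\epsilon)},\ \ g(u_k)\ge2^{n(I(S;U)-\epsilon)}\right\},$$

which the decoder can compute.

For each fixed $k$, $\mathsf E\,g(u_k)=1$ and $g(u_k)$ is independent of the Poisson process. Markov's inequality therefore bounds the expected size of $\mathcal L$ by $2^{n(I(V;U)-I(S;U)+2\epsilon)}$. The labels are independent of $(\mathcal L,k^*)$, so another member of $\mathcal L$ shares the label of $k^*$ with probability at most $2^{-n\epsilon}$. The decoder outputs the member of $\mathcal L$ with the received label. ∎

We now prove Proposition 1. Let $C$ denote the stated sum backhaul. The users draw i.i.d. Gaussian codebooks. BS $i$ applies Lemma 1 with its own independent codebook, with $V=Y_i$ and $U=\hat Y_i$. For VMAC-WZ take $S=(\hat Y_1,\ldots,\hat Y_{i-1})$, and for VMAC-SU take $S$ empty.

Each BS selects its codeword from its own observation and codebook only. By the first property, the channel from the users to the selected codewords is exactly $\hat{\mathbf Y}=\mathbf H\mathbf X+\mathbf Z+\mathbf Q$. In particular, averaged over the codebooks, each pair $(S^n,V^n)$ is i.i.d., and it is independent of the codebook of BS $i$, as the lemma requires.

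By the second property and a union bound on the first error, the CP recovers $\hat Y_1^n,\ldots,\hat Y_L^n$ in that order with probability tending to one. It then decodes the messages, which succeeds at any sum rate below $R(\alpha)$. For VMAC-WZ the link rates, apart from the $\epsilon$ terms and rounding, add up to

$$\sum_i\left[h(\hat Y_i|\hat Y_1,\ldots,\hat Y_{i-1})-h(Q_i)\right]=h(\hat{\mathbf Y})-h(\mathbf Q)=C_{WZ}(\alpha).$$

For VMAC-SU they add up to $\sum_iI(Y_i;\hat Y_i)=C_{SU}(\alpha)$.

To meet the constraints exactly, fix $\delta>0$, choose $3L\epsilon<\delta C$, and append $\lceil\delta n\rceil$ silent channel uses. For large $n$, the backhaul rate is then at most $C$. Replace any codeword of user $j$ with energy above $(1+\delta)nP_j$ by zero. By the law of large numbers, this adds a vanishing amount to the error probability. Some realization of all the codebooks does at least as well as the average, and letting $\delta\to0$ completes the proof. ∎
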